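\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}

\title{\bf Exact Asymptotics of Charge Correlations in Dipole Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that external charges of any strength, placed in a two-dimensional lattice gas of non-overlapping dipoles, interact at large distances by Coulomb's law with a dielectric constant. We obtain the exact exponent of their correlation function, a limiting amplitude and a power-law error term. The result holds at every activity, including close packing, when $\beta<11.2$, and at every temperature when $z\le2$. It also holds without the hard core throughout the convex range $2\beta z<1$.

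\noindent
{\bf Key words:} Dipole Gas, Hard Core, Dielectric Constant, Correlation Function
\end{abstract}

\section{Introduction}

Dipoles weaken the Coulomb force without shortening its range. This mechanism underlies the low temperature phase of the two-dimensional Coulomb gas \cite{FS1}. It is measured by the correlation $G(x,y)=e^{-\beta V_{\rm eff}(x,y)}$ of two opposite unit charges. For non-overlapping lattice dipoles at inverse temperature $\beta$ and small activity $z$ one has, for each $\epsilon>0$,
\begin{equation}\label{old}
c'|x-y|^{-\beta/2\pi}\le G(x,y)\le c|x-y|^{-m},\qquad
m=\frac{\beta/2\pi}{1+(1+\epsilon)\beta ze^{-\beta/16}} .
\end{equation}
The left side is Jensen's inequality. The right side is due to Fr\"ohlich and Spencer \cite{FS2}, and Bolina and Parreira \cite{BP} gave a derivation of it in the charge representation.

We replace these bounds by an asymptotic formula. The gas is that of \cite{BP}, recalled in Section 2, and we write $\zeta=ze^{-51\beta/224}$.

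\medskip\noindent
{\bf Theorem} {\it Let $\beta>0$ and $0<z\le\infty$ satisfy one of the conditions
\begin{equation}\label{region}
{\rm (I)}\quad \Big(4+\frac{5\beta}{28}\Big)\zeta<1,\qquad\qquad
{\rm (II)}\quad \beta<\frac{56}{5}.
\end{equation}
There are a number $\delta>0$, a symmetric $2\times2$ matrix $\eps>1$ and a function $A(\xi,x)>0$, of period $4$ in each coordinate of $x$, with the following property. Place real charges $\xi_1,\dots,\xi_n$ with sum zero at distinct sites $x_1,\dots,x_n\in\Z^2$, and let $r$ be the least distance between the sites. Their correlation in the hard core gas has a thermodynamic limit $G$, independent of the shape of the volumes, and
\begin{equation}\label{main}
G=\big(1+O(r^{-\delta})\big)\prod_{l}A(\xi_l,x_l)\prod_{l<l'}|x_l-x_{l'}|_\eps^{\,m_*\xi_l\xi_{l'}},
\qquad m_*=\frac{\beta}{2\pi\sqrt{\det\eps}} .
\end{equation}
Here $|x|_\eps^2=x\cdot\eps^{-1}x$, and the error is uniform in the positions. Moreover
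\begin{equation}\label{epsbound}
\eps\le1+\frac{\beta\zeta}{8(1-4\zeta)}\ \ \text{under (I)},\qquad
\eps\le1+\frac{\beta}{16(1-5\beta/56)}\ \ \text{under (II)}.
\end{equation}
If $(4+5\beta/28)\zeta\le1/2$ then, with an absolute implied constant,
\begin{equation}\label{epsexp}
\eps=1+\tfrac18\beta ze^{-\beta/4}+O\big(\beta(1+\beta)^{3/2}\zeta^2\big).
\end{equation}
Formula (\ref{main}) also holds for the gas without hard core when $2\beta z<1$, with $1\le\eps\le1+2\beta z$ and with $A$ independent of $x$.}

\medskip
Thus the gas acts at large distances as a linear dielectric, however strong the charges are. Its nonlinear response near a charge affects only the amplitude $A$. The bound that (I) puts on $z$ increases with $\beta$ and exceeds $2$ at $\beta=56/5$, so all temperatures are covered when $z\le2$.

For two unit charges, (\ref{main}) gives the exponent $m_*$. Neither exponent in (\ref{old}) is sharp: we have $m_*<\beta/2\pi$, and $m_*>m$ under (I) when $\zeta\le1/8$. In \cite{BP} the dipoles occupy a finite box. For that setting we also prove, under (I) and uniformly in the volume $\Lambda$ and in $x\ne y$,
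\begin{equation}\label{finite}
G_\Lambda(x,y)\le c\,|x-y|^{-m'},\qquad m'=\frac{\beta}{2\pi}\Big(1-\frac{\beta\zeta}{8(1-4\zeta)}\Big).
\end{equation}
Again $m'>m$ when $\zeta\le1/8$.

Previous refinements of (\ref{old}) are of two kinds. Renormalization group methods \cite{GK,BY,DH} give dielectric behavior when the activity is below an unspecified threshold. Convexity methods treat the gas without hard core for $2\beta z<1$. Naddaf and Spencer \cite{NS} proved a Gaussian scaling limit for smeared fields, which has recently been extended to a class of non-convex potentials \cite{BCS}. Conlon and Spencer \cite{CS} estimated real exponential moments of the sine-Gordon field, which correspond to imaginary point charges.

The closest result is Theorem 1.4 of Conlon and Dabkowski \cite{CD}. For two charges $\pm\xi$ in the gas without hard core, it determines $\log G$ up to a bounded error, provided $\beta|\xi|$ is below a threshold that tends to zero as $2\beta z\to1$. Our theorem removes the restriction on the charges, shows that the bounded error converges at a power rate, and allows any number of charges. It also covers the hard core gas, including activities at which its sine-Gordon weight changes sign.

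The proof begins with a two-sided electrostatic inequality, which confines the spectrum of the dipole interaction to an interval of length $5/56$. The lower end gives a sine-Gordon representation. The upper end gives a real Gaussian representation, of the kind used in \cite{BB} for spin systems. We study both by the stochastic dynamics of \cite{CD}, from which we also take the continuation to complex sources and the cubic estimate (\ref{cubic}). The use of weighted norms comes from \cite{CS}.

Two further steps lead to (\ref{main}). The non-Gaussian part of the correlation is an entire function of the charges, and it factorizes as they separate (Section 6). The Gaussian part is computed from a commutator estimate (Section 7). That estimate combines a Poincar\'e inequality with $\ell^p$ bounds for $p$ near $2$, an idea of Naddaf and Spencer developed in \cite{CS2,CF}. We say nothing about the cold and dense region where both conditions (\ref{region}) fail.

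\section{Dipole Gases}

The hard core gas lives on the sublattice $L=4\Z^2$. The moment $\mu(j)$ at $j\in L$ takes the values $0,\pm e_1,\pm e_2$, with weights $\lambda(0)=1$ and $\lambda(\pm e_\alpha)=z$. At $z=\infty$ we set $\lambda(0)=0$ and $\lambda(\pm e_\alpha)=1$. For the gas without hard core, which we call the ideal gas, $L=\Z^2$, $\mu(j)\in\Z^2$, and
\[
\sum_\mu\lambda(\mu)e^{i\mu\cdot u}=e^{2z(\cos u_1+\cos u_2)} .
\]
Let $N$ be the number of lattice sites per site of $L$, so that $N=16$ or $N=1$.

Let $\nabla$ be the forward difference gradient on $\Z^2$ and $C$ the Green's function of $-\Delta=\nabla^*\nabla$. A configuration $\mu$ has charge density $\nabla^*\mu$ and energy $(\mu,W\mu)$, where $W$ is the restriction to $L$ of the orthogonal projection $\nabla C\nabla^*$. The pairing $(\cdot,\cdot)$ is always bilinear. For a finite set $\Lambda\subset L$ and a neutral external charge $q=\sum_l\xi_l\delta_{x_l}$, define
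\[
Z_\Lambda(q)=\sum_{\mu}e^{-\frac\beta2(\nabla^*\mu+q,\,C(\nabla^*\mu+q))}\prod_{j\in\Lambda}\lambda(\mu(j)),
\qquad G_\Lambda=\frac{Z_\Lambda(q)}{Z_\Lambda(0)},
\]
where $\mu$ vanishes outside $\Lambda$. The thermodynamic limit is taken along any sequence of finite sets that eventually contains each site of $L$.

Write $\langle\cdot\rangle_\Lambda$ for the expectation at $q=0$ and $\Gamma_\Lambda$ for the covariance matrix of $\mu$. Expanding the energy gives
\begin{equation}\label{G}
G_\Lambda=e^{-\frac\beta2(q,Cq)}\big\langle e^{-\beta(\mu,h)}\big\rangle_\Lambda,\qquad
h=\sum_l\xi_lh_{x_l},\quad h_x(j)=\nabla C(j-x).
\end{equation}

We use the standard estimates \cite{LL}
\begin{equation}\label{decay}
|h_x(j)|\le\frac{c}{1+|j-x|},\qquad |W(j,j')|\le\frac{c}{(1+|j-j'|)^2},
\end{equation}
and the value $W_{\alpha\alpha}(j,j)=1/2$. So $h_x\in\ell^p=\ell^p(L;\mathbb C^2)$ for $p>2$, and $h\in\ell^2$ by neutrality. By the Calder\'on--Zygmund theorem, $W$ is bounded on $\ell^p$ for $1<p<\infty$ (see \cite{St} and \cite[Theorem 2.1]{CD}). Constants $c$ may depend on $\beta$, $z$, $n$ and $\max_l|\xi_l|$, but never on $\Lambda$ or on the positions of the charges.

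\section{Electrostatic Inequalities}

For the hard core gas we claim that
\begin{equation}\label{electro}
D_-\le W\le D_+,\qquad
D_-=\frac1{112}\begin{pmatrix}51&21\\21&51\end{pmatrix},\quad
D_+=\frac1{112}\begin{pmatrix}61&21\\21&61\end{pmatrix},
\end{equation}
where the matrices act at each site of $L$. For a neutral density $\rho$ of finite support, the principles of Dirichlet and Thomson state that
\[
(\rho,C\rho)=\sup_f\big[2(\rho,f)-\|\nabla f\|_2^2\big]=\min\big\{\|J\|_2^2:\nabla^*J=\rho\big\}.
\]
For the lower bound, restrict $f$ to vanish outside the blocks $j+\{-1,0,1\}^2$, $j\in L$. No bond joins two of these blocks, so the problem splits into independent grounded blocks. For the upper bound, restrict $J$ to bonds inside the blocks $j+\{-1,0,1,2\}^2$. The problem then splits into independent insulated blocks.

The potentials of $\delta_{e_1}-\delta_0$ in the grounded and insulated blocks are
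\[
\frac1{112}\begin{pmatrix}-4&-7&4\\-9&\mathbf{-28}&23\\-4&-7&4\end{pmatrix},\qquad
\frac1{224}\begin{pmatrix}-17&-9&9&17\\-25&-19&19&25\\-39&\mathbf{-61}&61&39\\-31&-23&23&31\end{pmatrix},
\]
as one checks by applying the Dirichlet and Neumann Laplacians. The origin is in boldface, $e_1$ points right and $e_2$ points up. The gradients at the origin are the first columns of $D_-$ and $D_+$. Reflection in the diagonal gives the second columns, and (\ref{electro}) follows.

Define a number $\kappa$ and an operator $Q$ by
\[
\kappa=i,\ \ Q=\beta(W-D_-)\ \ \text{under (I)};\qquad
\kappa=1,\ \ Q=\beta(D_+-W)\ \ \text{under (II)}.
\]
In both cases $0\le Q\le5\beta/56$. For the ideal gas take $\kappa=i$ and $Q=\beta W$, so that $0\le Q\le\beta$. Let $\omega$ be the centered Gaussian field on $L$ with covariance $Q$. Since $\E e^{\kappa(\mu,\omega)}=e^{\kappa^2(\mu,Q\mu)/2}$, summing over $\mu$ gives
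\begin{equation}\label{rep}
\big\langle e^{\kappa(\mu,g)}\big\rangle_\Lambda=\frac{\cZ_\Lambda(g)}{\cZ_\Lambda(0)},\qquad
\cZ_\Lambda(g)=\E\prod_{j\in\Lambda}w\big(\omega(j)+g(j)\big)
\end{equation}
for all complex $g$, where
\[
w(u)=\begin{cases}
1+2\zeta(\cos u_1+\cos u_2)&\text{under (I)},\\
1+2ze^{-61\beta/224}(\cosh u_1+\cosh u_2)&\text{under (II)},\\
e^{2z(\cos u_1+\cos u_2)}&\text{for the ideal gas}.
\end{cases}
\]
At $z=\infty$ the second line is replaced by $\cosh u_1+\cosh u_2$. The off-diagonal entries of $D_\pm$ do not appear because a hard core dipole has $\mu_1\mu_2=0$.

Put $V=\log w$. For real $u$ we have $\|V''(u)\|\le B$, where in the three cases
\begin{equation}\label{B}
B=\frac{2\zeta}{1-4\zeta},\qquad B=1,\qquad B=2z .
\end{equation}
The third value is immediate. The second holds because $V''$ is the covariance of a vector of length at most one. For the first, note that
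\[
-V(u_1+\pi,u_2+\pi)=\sum_{k\ge1}\frac{(2\zeta)^k}{k}(\cos u_1+\cos u_2)^k
\]
has nonnegative Fourier coefficients. Each second directional derivative therefore has its largest modulus at $u=0$, where it equals $2\zeta/(1-4\zeta)$.

The hypotheses of the theorem now give, in all three cases,
\begin{equation}\label{theta0}
\theta_0:=B\|Q\|_2<1 .
\end{equation}
Also, $V$ is even and holomorphic in a strip $|{\rm Im}\,u|\le s_0$, where $V'$, $V''$ and $V'''$ are bounded. The ratio $w(u+v)/w(u)$ is bounded for $u$ in the strip and $v$ in any bounded subset of $\mathbb C^2$. These facts follow from periodicity when $\kappa=i$, and from $|w(u)|\ge w({\rm Re}\,u)\cos s_0$ when $\kappa=1$.

We need (\ref{theta0}) in some neighboring norms as well. Fix $x\in\Z^2$, and let $\varpi_j=1+|j-x|$ and $\|f\|_{x,\gamma}=\|\varpi^\gamma f\|_2$. By (\ref{decay}), the kernel of $\varpi^{1/2}Q\varpi^{-1/2}-Q$ is bounded by
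\[
c\,\varpi_j^{-3/2}\varpi_{j'}^{-1/2},\qquad c\,\varpi_j^{-1}(1+|j-j'|)^{-1},\qquad c\,\varpi_{j'}^{-2},
\]
according as $\varpi_{j'}/\varpi_j$ is below $1/2$, in $[1/2,2]$, or above $2$. Schur's test with the function $\varpi^{-1}$ shows that this operator is bounded on $\ell^2$, uniformly in $x$. The three lines theorem and transposition then bound the norm of $Q$ in $\|\cdot\|_{x,\pm\gamma}$ by $c^{2\gamma}\|Q\|_2^{1-2\gamma}$ for $0\le\gamma\le1/2$. Likewise, the Riesz--Thorin theorem gives $\limsup_{p\to2}\|Q\|_p\le\|Q\|_2$.

We can therefore fix $\theta<1$, $p\in(2,3)$, $\gamma\in(0,1/2)$ and $s_0>0$ so that
\begin{equation}\label{theta}
\|Q\|_X\sup_{|{\rm Im}\,u|\le s_0}\|V''(u)\|\le\theta .
\end{equation}
Here and below, $X$ is any of $\ell^2$, $\ell^p$, its dual $\ell^{p'}$, and the spaces with norms $\|\cdot\|_{x,\pm\gamma}$. We set $\delta_0=1-2/p$ and $\rho_0=(1-\theta)s_0$.

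\section{The Response Expansion}

In this section we adapt the dynamics of \cite{CD} to (\ref{rep}). Let $\mathcal B$ be a family of independent two-sided Brownian motions, one for each pair $(j,\alpha)$, and put
\[
\omega_t=\sqrt2\int_{-\infty}^te^{-(t-s)}Q^{1/2}d\mathcal B_s,\qquad
(\cQ u)_t=\int_0^\infty e^{-s}Qu_{t-s}\,ds .
\]
Each $\omega_t$ has the law of $\omega$. Let $V'_\Lambda(\eta)$ be the field equal to $V'(\eta_t(j))$ for $j\in\Lambda$ and to zero elsewhere, and similarly for higher derivatives. Consider the equation
\begin{equation}\label{dyn}
\eta=\omega+g+\cQ V'_\Lambda(\eta).
\end{equation}
At $g=0$ it is a contraction for $\eta-\omega$ in the norm $\sup_t\|\cdot\|_2$, because $\Lambda$ is finite and $V'$ is bounded. Call the solution $\psi$.

For complex $g$ with $\|g\|_p<\rho_0$, write $\eta=\psi+u$. By (\ref{theta}), the map
\[
u\mapsto g+\cQ\big[V'_\Lambda(\psi+u)-V'_\Lambda(\psi)\big]
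\]
is a contraction of the ball $\sup_t\|u_t\|_p\le s_0$. Its iterates converge to a solution of (\ref{dyn}) that is stationary in time, holomorphic in $g$, and takes values in the strip.

For real $g$, the restriction of $\phi=\eta-g$ to $\Lambda$ solves the Langevin equation
\[
d\phi=\big(-\phi+QV'_\Lambda(\phi+g)\big)dt+\sqrt2\,Q^{1/2}d\mathcal B .
\]
The law of $\omega|_\Lambda$ reweighted by $\prod_jw(\omega(j)+g(j))$ is reversible for this equation. It is the only invariant law, since two solutions with the same noise approach each other exponentially fast. Hence, for any bounded holomorphic function $O$ of the variables in $\Lambda$, each ranging over the strip,
\begin{equation}\label{law}
\cZ_\Lambda(g)\,\E\,O(\eta_0)=\E\Big[O(\omega+g)\prod_{j\in\Lambda}w(\omega(j)+g(j))\Big].
\end{equation}
By analytic continuation, (\ref{law}) holds for all complex $g$ with $\|g\|_p<\rho_0$.

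Taking $O=(a,V'_\Lambda)$ gives a linear differential equation for $\cZ_\Lambda$, which therefore has no zeros in this ball. So $F(g)=\log[\cZ_\Lambda(g)/\cZ_\Lambda(0)]$ is holomorphic there, and
\begin{equation}\label{DF}
DF(g)[a]=\E\big(a,V'_\Lambda(\eta_0)\big).
\end{equation}
Another choice of $O$ gives, for every $g'$,
\begin{equation}\label{ratio}
\frac{\cZ_\Lambda(g+g')}{\cZ_\Lambda(g)}=\E\prod_{j\in\Lambda}\frac{w(\eta_0(j)+g'(j))}{w(\eta_0(j))}.
\end{equation}

Let $b$ be multiplication by $V''_\Lambda(\eta)$. The response to a change of $g$ is described by the series
\[
U=\sum_{k\ge0}(\cQ b)^k,\qquad \tilde U=\sum_{k\ge0}(b\cQ)^k,\qquad T=bU=\tilde Ub .
\]
By (\ref{theta}), the $k$-th term of $U$ has a time kernel of norm at most $\theta^ks^{k-1}e^{-s}/(k-1)!$. Thus, for every realization of the noise,
\begin{equation}\label{kernel}
(Uu)_t=u_t+\int_0^\infty U_{t,s}u_{t-s}\,ds,\qquad \|U_{t,s}\|_X\le\theta e^{-(1-\theta)s},
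\end{equation}
and the same is true of $\tilde U$. Differentiating (\ref{dyn}) in directions $f$ and $f'$ gives
\begin{equation}\label{resp}
\partial_f\eta=Uf,\qquad \partial_fV'_\Lambda(\eta)=Tf,\qquad
\partial_f\partial_{f'}V'_\Lambda(\eta)=\tilde U\,V'''_\Lambda(\eta)[Uf,Uf'].
\end{equation}
A product of two $\ell^p$ fields lies in $\ell^{p/2}$, and $\ell^{p/2}\subset\ell^{p'}$ because $p<3$. So (\ref{DF}), (\ref{kernel}) and (\ref{resp}) imply
\begin{equation}\label{D2}
\|D^2F(g)\|_X\le c,\qquad |D^3F(g)[a,f,f']|\le c\|a\|_p\|f\|_p\|f'\|_p .
\end{equation}
Set $S_\Lambda=D^2F(0)=\kappa^2\Gamma_\Lambda$ and $H(g)=F(g)-\frac12(g,S_\Lambda g)$. As $F$ is even, Taylor's formula gives
\begin{equation}\label{cubic}
|H(g)|\le c\|g\|_p^3,\qquad |DH(g)[a]|\le c\|g\|_p^2\|a\|_p\qquad(\|g\|_p<\rho_0).
\end{equation}

We shall also differentiate with respect to the noise. Let $\cD$ be the derivative along shifts of $d\mathcal B/dt$ by elements of $L^2(\R;\ell^2)$. For an $\ell^2$-valued function $Y$ of the noise with bounded continuous derivative, the Gaussian Poincar\'e inequality \cite[Chapter 5]{Bo} reads
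\begin{equation}\label{poinc}
\E\|Y-\E Y\|_2^2\le\E\|\cD Y\|_{\rm HS}^2 ,
\end{equation}
with the Hilbert--Schmidt norm on the right. The operator $\cD\omega_t$ maps $L^2(\R;\ell^2)$ to $\ell^2$ with norm at most $\|Q\|_2^{1/2}$. A shift of the noise therefore enters (\ref{dyn}) as a bounded time-dependent $g$, and (\ref{resp}) applies to it. At $g=0$ we get
\[
\cD\psi=U\cD\omega,\qquad \|\cD\psi_t\|\le\|Q\|_2^{1/2}/(1-\theta_0).
\]
The field $V'_\Lambda(\psi)$ is odd in the noise and so has mean zero. Hence
\begin{equation}\label{var}
\E\big|(a,V'_\Lambda(\psi_t))\big|^2\le\frac{B^2\|Q\|_2}{(1-\theta_0)^2}\|a\|_2^2 .
\end{equation}

\section{The Thermodynamic Limit}

Suppose that $\Lambda$ and $\Lambda'$ both contain all $j\in L$ with $|j|\le2R$, where $R\ge2$. Let $\psi,\psi'$ be the corresponding solutions with the same noise, and put $Y=V'_\Lambda(\psi)-V'_{\Lambda'}(\psi')$. Choose a cutoff $\varphi$ with Lipschitz constant $1/R$, equal to one for $|j|\le R$ and to zero for $|j|\ge2R$. Then
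\[
\varphi(\psi-\psi')=\cQ\varphi Y+[\varphi,\cQ]Y,\qquad |\varphi Y|\le B|\varphi(\psi-\psi')| .
\]
Take the norm $(\E\|\cdot\|_{0,-\gamma}^2)^{1/2}$ at a fixed time. By stationarity and (\ref{theta}), the first term on the right can be absorbed into the left side. Applying (\ref{var}) to each row of the commutator, we obtain
\[
\E\|\varphi(\psi_0-\psi'_0)\|_{0,-\gamma}^2\le c\sum_{j}(1+|j|)^{-2\gamma}\sum_{j'}|Q(j,j')|^2|\varphi(j)-\varphi(j')|^2 .
\]
The inner sum is at most $cR^{-2}\log R$ for $|j|\le4R$, and at most $cR^2|j|^{-4}$ otherwise. The right side is therefore $O(R^{-2\gamma}\log R)$, and each $\psi_0(j)$ converges in mean square as $\Lambda\to L$.

By (\ref{ratio}) at $g=0$, the ratio $\cZ_\Lambda(g')/\cZ_\Lambda(0)$ converges locally uniformly for $g'$ supported in a fixed finite set. In particular the entries of $\Gamma_\Lambda$ converge. By (\ref{D2}), $\Gamma_\Lambda$ is uniformly bounded on $\ell^2$ and each column is uniformly bounded in a weighted norm. Consequently
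\begin{equation}\label{strong}
\Gamma_\Lambda\to\Gamma\quad\text{strongly on }\ell^2 .
\end{equation}
These limits do not depend on the sequence of volumes, so they are invariant under the translations of $L$.

\section{The External Charges}

The field of a strong charge does not lie in the ball $\|g\|_p<\rho_0$, so we must leave that ball. We work with the entire function
\[
\Phi_\Lambda(g)=e^{-\frac12(g,S_\Lambda g)}\,\cZ_\Lambda(g)/\cZ_\Lambda(0),
\]
which equals $e^{H(g)}$ in the ball. With $g_x=-\beta h_x/\kappa$, equation (\ref{G}) becomes
\begin{equation}\label{split}
G_\Lambda=e^{-\frac\beta2[(q,Cq)-\beta(h,\Gamma_\Lambda h)]}\ \Phi_\Lambda\Big(\sum_l\xi_lg_{x_l}\Big).
\end{equation}

Suppose that $g=g'+g''$, where $\|g''\|_p<\rho_0$, and $g'$ is bounded by $M$ and supported on at most $M$ sites. Then
\[
\Phi_\Lambda(g)=e^{H(g'')}\;e^{-\frac12(g',S_\Lambda(g'+2g''))}\;\frac{\cZ_\Lambda(g''+g')}{\cZ_\Lambda(g'')} .
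\]
The first exponent is bounded by (\ref{cubic}). The second is at most $c\|g'\|_{p'}\|g'+2g''\|_p$ in modulus, by (\ref{D2}). The ratio is bounded by (\ref{ratio}), in which at most $M$ factors differ from one.

If $\kappa g'$ and $\kappa g''$ are real, the charge representation also gives a lower bound. The ratio is then the expectation of $e^{\kappa(\mu,g')}$ in the probability measure tilted by $e^{\kappa(\mu,g'')}$. By Jensen's inequality and (\ref{DF}), it is at least $\exp(DF(g'')[g'])\ge e^{-c\|g'\|_1}$. Thus
\begin{equation}\label{bounded}
|\Phi_\Lambda(g)|\le c_M,\qquad\text{and}\qquad \Phi_\Lambda(g)\ge1/c_M\ \text{ if $\kappa g',\kappa g''$ are real.}
\end{equation}
For $g=\sum_l\xi_lg_{x_l}$, take $g'$ to be the part of $g$ within a large fixed distance of the charges. By (\ref{decay}), the bounds (\ref{bounded}) then hold uniformly in the positions and for $\xi$ in bounded subsets of $\mathbb C^n$, respectively $\R^n$.

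Every point of $\ell^p$ has a neighborhood in which such a splitting exists with one value of $M$. The functions $\Phi_\Lambda$ are therefore locally uniformly bounded on $\ell^p$, and equicontinuous by Cauchy's estimate. By Section 5 they converge on fields of finite support. Hence they converge on all of $\ell^p$ to a translation invariant function $\Phi$. Together with (\ref{strong}) and (\ref{split}), this proves that $G=\lim G_\Lambda$ exists.

We now show that $\Phi$ factorizes. We may assume $r\ge4$. First let the charges be complex with $|\xi_l|\le\xi_0$, where $\xi_0$ is so small that $\sum_l\|\xi_lg_{x_l}\|_p<\rho_0$. Let $a_l$ be the restriction of $\xi_lg_{x_l}$ to $|j-x_l|\le\sqrt r$. The discarded part has $\ell^p$ norm $O(r^{-\delta_0/2})$, so by (\ref{cubic}) its effect on $H$ is of the same order. With $f_l=\sum_{l'<l}a_{l'}$ we have
\[
H(f_l+a_l)-H(f_l)-H(a_l)=\int_0^1\!\!\int_0^1D^2H(sf_l+ta_l)[f_l,a_l]\,ds\,dt .
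\]
The support of $f_l$ is at distance at least $r/2$ from $x_l$. By (\ref{D2}) and (\ref{decay}), the integrand is bounded by
\[
c\,\|f_l\|_{x_l,-\gamma}\|a_l\|_{x_l,\gamma}\le c\,r^{-\gamma}(\log r)^{1/2}\,r^{\gamma/2}.
\]
Sum over $l$ and exponentiate. With $\delta_1=\min(\gamma/4,\delta_0/2)$, we find that
\[
\Delta_\Lambda(\xi)=\Phi_\Lambda\Big(\sum_l\xi_lg_{x_l}\Big)-\prod_l\Phi_\Lambda(\xi_lg_{x_l})
\]
is $O(r^{-\delta_1})$ when $\max_l|\xi_l|\le\xi_0$.

Now let $\max_l|\xi_l|=\xi_*>\xi_0$. The function $t\mapsto\Delta_\Lambda(t\xi/\xi_*)$ is entire. It is $O(r^{-\delta_1})$ on the circle $|t|=\xi_0$, and $O(1)$ on the circle $|t|=\xi_*^2/\xi_0$ by (\ref{bounded}). Hadamard's three circles theorem shows that it is $O(r^{-\delta_1/2})$ at $t=\xi_*$. Let $\Lambda\to L$ and use the lower bound in (\ref{bounded}). For real charges of any size, this gives
\begin{equation}\label{factor}
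\Phi\Big(\sum_l\xi_lg_{x_l}\Big)=\big(1+O(r^{-\delta_1/2})\big)\prod_l\Phi(\xi_lg_{x_l}),\qquad \Phi(\xi g_x)>0 .
\end{equation}

\section{The Dielectric Constant}

The other factor in (\ref{split}) is governed by the behavior of $\Gamma$ at small momenta. Let $\varphi$ now be multiplication by $e^{i\tau\cdot j}$, with $\tau\in\R^2$. We claim that
\begin{equation}\label{comm}
\big\|[\Gamma,\varphi]+\beta\,\Gamma[W,\varphi]\Gamma\big\|_2\le c|\tau|^{\delta_0}.
\end{equation}

We work in finite volume at $g=0$. For a time-independent field $f$, (\ref{DF}) and (\ref{resp}) give $S_\Lambda f=\E(Tf)_t$. Since $\varphi$ commutes with $b$, the series for $T$ gives $[T,\varphi]=T[\cQ,\varphi]T$. Put $K=[Q,\varphi]$. Then
\[
[S_\Lambda,\varphi]f-S_\Lambda KS_\Lambda f=\E\big(T[\cQ,\varphi](Tf-S_\Lambda f)\big)_0 .
\]
By (\ref{kernel}), stationarity and (\ref{poinc}), the $\ell^2$ norm of the right side is at most
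\begin{equation}\label{HS}
c\,\big(\E\|K\cD(Tf)_0\|_{\rm HS}^2\big)^{1/2}.
\end{equation}

Let $M_t$ act at each site $j$ by the matrix $V'''_\Lambda(\psi_t)(j)[(Uf)_t(j),\cdot\,]$. Then $\sum_j\|M_t(j)\|^2\le c\|f\|_2^2$, and (\ref{resp}) reads
\[
\cD(Tf)_0=M_0\cD\psi_0+\int_0^\infty\tilde U_{0,s}M_{-s}\cD\psi_{-s}\,ds .
\]
Each column of $M_t$ is supported on a single site, so its $\ell^{p'}$ and $\ell^2$ norms agree. Summing over columns, we get for any operator $O$ on $\ell^{p'}$
\[
\|KOM_t\|_{\rm HS}\le c\,\|K\|_{\ell^{p'}\to\ell^2}\|O\|_{p'}\|f\|_2 .
\]
Use this with $O=1$ and $O=\tilde U_{0,s}$. As $\cD\psi_t$ has bounded operator norm, (\ref{HS}) is at most $c\|K\|_{\ell^{p'}\to\ell^2}\|f\|_2$. Finally
\[
|K(j,j')|\le c\min(1,|\tau||j-j'|)\,(1+|j-j'|)^{-2}.
\]
For $1/s=1/2+1/p$, this function of $j-j'$ has $\ell^s$ norm at most $c|\tau|^{2-2/s}=c|\tau|^{\delta_0}$. Young's inequality gives $\|K\|_{\ell^{p'}\to\ell^2}\le c|\tau|^{\delta_0}$. Since $\kappa^2K=-\beta[W,\varphi]$, we have proved (\ref{comm}) for $\Gamma_\Lambda$. It passes to the limit by (\ref{strong}).

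We use the Fourier transform $\hat f(k)=\sum_{j\in L}f(j)e^{-ik\cdot j}$ on the zone $L^*=[-\pi/\sqrt N,\pi/\sqrt N]^2$. Put $d_\alpha(k)=e^{ik_\alpha}-1$ and $\nu=k/|k|$. The symbol $\hat W$ is the average of $dd^*/|d|^2$ over the $N$ momenta in $\R^2/2\pi\Z^2$ that agree with $k$ on $L$. Hence it is smooth away from zero, and for a constant matrix $W_0$,
\begin{equation}\label{What}
\hat W(k)=N^{-1}\nu\nu^T+W_0+O(|k|),\qquad |\nabla\hat W(k)|\le c/|k| .
\end{equation}
The symbol $\hat\Gamma$ is bounded, Hermitian and nonnegative. By (\ref{comm}), for almost all $k,k'$,
\begin{equation}\label{symb}
\big\|\hat\Gamma(k)-\hat\Gamma(k')+\beta\hat\Gamma(k)\big(\hat W(k)-\hat W(k')\big)\hat\Gamma(k')\big\|\le c|k-k'|^{\delta_0}.
\end{equation}
So $\hat\Gamma$ has a version that is locally H\"older continuous away from zero, and for this version (\ref{symb}) holds for all $k,k'\ne0$.

Take $k$ and $k'$ on one line through the origin. Then (\ref{What}) and (\ref{symb}) show that $\hat\Gamma$ has a limit along that line:
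\begin{equation}\label{radial}
\frac\beta N\hat\Gamma(k)=s_\nu+O(|k|^{\delta_0}),\qquad s_{-\nu}=s_\nu .
\end{equation}
As $\hat\Gamma(-k)=\overline{\hat\Gamma(k)}$, the matrix $s_\nu$ is real and symmetric. Letting $k,k'\to0$ along two lines in (\ref{symb}), we obtain
\begin{equation}\label{alg}
(1-s_\nu\nu\nu^T)\,s_{\nu'}=s_\nu\,(1-\nu'\nu'^Ts_{\nu'}).
\end{equation}

Let $\sigma(\nu)=\nu\cdot s_\nu\nu$. Complete screening in the direction $\nu$ would mean $\sigma(\nu)=1$, and (\ref{alg}) rules this out. Indeed, if $\sigma(\nu)=1$, multiplying (\ref{alg}) on the left by $\nu^T$ gives $u^T(1-\nu'\nu'^Ts_{\nu'})=0$, where $u=s_\nu\nu$. Choosing $\nu'\perp u$ gives $u=0$, which contradicts $\nu\cdot u=1$.

Both brackets in (\ref{alg}) are therefore invertible, and (\ref{alg}) says that the symmetric matrix
\[
\chi=(1-s_\nu\nu\nu^T)^{-1}s_\nu=s_\nu+\frac{s_\nu\nu\nu^Ts_\nu}{1-\sigma(\nu)}
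\]
does not depend on $\nu$. We define $\eps=1+\chi$. Since $\nu\cdot\chi\nu=\sigma(\nu)/(1-\sigma(\nu))$,
\begin{equation}\label{eps}
1-\sigma(\nu)=\frac1{\nu\cdot\eps\nu}.
\end{equation}
If $v$ is an eigenvector of $\chi$ and $\nu\perp v$, then $s_\nu v=(1-s_\nu\nu\nu^T)\chi v=\chi v$. So each eigenvalue of $\chi$ is an eigenvalue of some $s_\nu$. By (\ref{radial}),
\begin{equation}\label{transfer}
c_-\le\Gamma\le c_+\quad\text{implies}\quad 1+\beta c_-/N\le\eps\le1+\beta c_+/N .
\end{equation}
In particular $\eps\ge1$.

The remaining statements about $\eps$ are now bounds on $\Gamma$. Under (II), the series for $T$ gives $\|\Gamma_\Lambda\|_2\le B/(1-\theta_0)\le(1-5\beta/56)^{-1}$. When $\kappa=i$, differentiating (\ref{rep}) twice gives
\begin{equation}\label{Gam}
\Gamma_\Lambda=-\E V''_\Lambda(\psi_0)-{\rm Cov}\big(V'_\Lambda(\psi_0)\big)\le B .
\end{equation}
This proves (\ref{epsbound}) and the bound for the ideal gas.

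Under the hypothesis of (\ref{epsexp}) we have $\theta_0\le1/2$, $\zeta\le1/8$ and $B\le4\zeta$. By (\ref{var}), the covariance in (\ref{Gam}) has norm $O(\beta\zeta^2)$. By the same bound, $\psi_0(j)-\omega_0(j)=(\cQ V'_\Lambda(\psi))_0(j)$ has root mean square $O(\beta^{3/2}\zeta)$. Furthermore
\[
-V''(u)=2\zeta\,{\rm diag}(\cos u_1,\cos u_2)+O(\zeta^2),\qquad \E\cos\omega_\alpha(j)=e^{-5\beta/224}.
\]
All these constants are absolute. Hence $\|\Gamma-2ze^{-\beta/4}\|_2=O((1+\beta)^{3/2}\zeta^2)$, and (\ref{transfer}) gives (\ref{epsexp}).

To see that $\eps>1$ for the hard core gas, we return to the charge representation. Given the other dipoles, $\mu(j)$ feels the field $E_j=-\beta\sum_{j'\ne j}W(j,j')\mu(j')$. Its conditional mean is $P(E_j)$ and its conditional covariance is $v_j=P'(E_j)$, where $P$ is a fixed function with bounded first and second derivatives and $P'$ is positive definite. The variance of $E_j$ is bounded, because $\Gamma_\Lambda$ is bounded and $W(j,\cdot)\in\ell^2$. Therefore $\langle v_j\rangle_\Lambda\ge1/c$.

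Let $\tilde\mu(j)=\mu(j)-P(E_j)$, which has conditional mean zero. For real $a$ supported in $\Lambda$,
\[
\big\langle(a,\tilde\mu)(a,\mu)\big\rangle_\Lambda=\sum_ja(j)\cdot\langle v_j\rangle_\Lambda\,a(j)\ge\|a\|_2^2/c .
\]
For $j\ne j'$, expanding $P(E_{j'})$ to first order in $\mu(j)$ gives
\[
\big\langle\tilde\mu(j)\tilde\mu(j')^T\big\rangle_\Lambda=\beta\big\langle v_jW(j,j')v_{j'}\big\rangle_\Lambda+O(|W(j,j')|^2).
\]
The first term is the kernel of a bounded operator on $\ell^2$ and the second is summable. Thus $\langle(a,\tilde\mu)^2\rangle_\Lambda\le c\|a\|_2^2$. The Schwarz inequality now gives $\Gamma\ge1/c$, and $\eps>1$ follows from (\ref{transfer}).

\section{The Effective Potential}

It remains to evaluate $\mathcal E=(q,Cq)-\beta(h,\Gamma h)$. By Parseval's formula,
\[
\mathcal E=\int_{[-\pi,\pi]^2}\frac{|\sum_l\xi_le^{-ik\cdot x_l}|^2}{|d(k)|^2}\frac{d^2k}{(2\pi)^2}
-\beta N\int_{L^*}\hat h(k)^*\hat\Gamma(k)\hat h(k)\frac{d^2k}{(2\pi)^2}.
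\]
The transform $\hat h_x$ is the average of $e^{-ik\cdot x}d/|d|^2$ over the same $N$ momenta as before. Hence
\begin{equation}\label{hhat}
\hat h_x(k)=e^{-ik\cdot x}\Big(\frac{ik}{N|k|^2}+u_x(k)\Big),\qquad |u_x(k)|\le c,\quad|\nabla u_x(k)|\le \frac c{|k|},
\end{equation}
where $u_x$ depends only on $x$ modulo $L$. Inserting (\ref{radial}) and (\ref{eps}), we get
\begin{equation}\label{Eint}
\mathcal E=\int_{\R^2}\sum_{l,l'}\xi_l\xi_{l'}e^{ik\cdot(x_l-x_{l'})}
\Big[\frac{\mathbf 1(k\cdot\eps k\le1)}{k\cdot\eps k}+\Psi_{x_lx_{l'}}(k)\Big]\frac{d^2k}{(2\pi)^2}.
\end{equation}
The remainder $\Psi_{xy}$ has compact support, depends only on $x$ and $y$ modulo $L$, is real for $x=y$, and satisfies $|\Psi_{xy}(k)|\le c|k|^{\delta_0-2}$. In particular it is integrable.

For small $\tau$ and $|k|\ge|\tau|^{1/2}$, the bounds (\ref{What}), (\ref{symb}) and (\ref{hhat}) give
\[
|\Psi_{xy}(k+\tau)-\Psi_{xy}(k)|\le c|k|^{-2}\big(|\tau|/|k|+|\tau|^{\delta_0}\big),
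\]
except on a set of area $O(|\tau|)$ along the boundaries of the integration regions, where $\Psi_{xy}$ is bounded. Adding the contribution of $|k|<|\tau|^{1/2}$, we find
\[
\|\Psi_{xy}(\cdot+\tau)-\Psi_{xy}\|_{L^1}\le c|\tau|^{\delta_0/2}.
\]
A shift by $\tau=\pi(x-y)/|x-y|^2$ changes the sign of $e^{ik\cdot(x-y)}$. So the remainders with $l\ne l'$ contribute $O(r^{-\delta_0/2})$ to (\ref{Eint}).

In the main term of (\ref{Eint}), neutrality lets us replace each exponential by $\cos k\cdot(x_l-x_{l'})-1$. In terms of the Bessel function $J_0$,
\begin{align*}
\int_{k\cdot\eps k\le1}\frac{\cos k\cdot x-1}{k\cdot\eps k}\frac{d^2k}{(2\pi)^2}
&=\frac1{2\pi\sqrt{\det\eps}}\int_0^{|x|_\eps}\frac{J_0(s)-1}{s}\,ds\\
&=-\frac{\log|x|_\eps}{2\pi\sqrt{\det\eps}}+c_0+O(|x|^{-1})
\end{align*}
for a constant $c_0$. Define the periodic function $\Sigma(x)=(2\pi)^{-2}\int\Psi_{xx}\,d^2k-c_0$. Since $\sum_{l\ne l'}\xi_l\xi_{l'}=-\sum_l\xi_l^2$, we arrive at
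\begin{equation}\label{Efinal}
\mathcal E=\sum_l\xi_l^2\,\Sigma(x_l)-\frac1{\pi\sqrt{\det\eps}}\sum_{l<l'}\xi_l\xi_{l'}\log|x_l-x_{l'}|_\eps+O(r^{-\delta_0/2}).
\end{equation}

For $q=\delta_x-\delta_y$ and $N=16$, the same integrals give
\[
(q,Cq)=\frac1\pi\log|x-y|+O(1),\qquad \|h\|_2^2=\frac1{16\pi}\log|x-y|+O(1).
\]
Inserting these, with (\ref{bounded}) and (\ref{Gam}), into (\ref{split}) proves the finite volume bound (\ref{finite}).

Finally, let $\Lambda\to L$ in (\ref{split}) and substitute (\ref{factor}) and (\ref{Efinal}). We obtain (\ref{main}) with $\delta=\delta_1/2$ and
\[
A(\xi,x)=e^{-\frac\beta2\xi^2\Sigma(x)}\,\Phi(\xi g_x).
\]
This function is positive and invariant under the translations of $L$, and the theorem is proved.

\end{document}
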